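\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\A{{\mathbb A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\CH{\textup{CH}}
\def\cl{\textup{cl}}
\def\nr{\textup{nr}}
\def\Spec{\textup{Spec}}
\def\Hom{\textup{Hom}}
\def\Ext{\textup{Ext}}
\def\Res{\textup{Res}}
\def\coker{\textup{coker}}
\def\MHS{\textup{MHS}}
\def\DM{\textup{DM}}
\def\bs{\setminus}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The cokernel at the generic point]{The cokernel of Beilinson's cycle class map at the generic point}
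\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X/\CC$ be a smooth projective variety of dimension $d$, and consider the cokernel of the cycle class map from $\CH^r(\Spec(\CC(X)),m)$ to the Hodge classes in $H^{2r-m}(\CC(X),\ZZ(r))$. De Jeu and Lewis conjectured that it vanishes, and proved that it is a $\QQ$-vector space when $r=m$. We show that this space is either the kernel of an explicit Abel-Jacobi map or has the dimension of the continuum, according to an alternative that depends only on $m$ and $d$. A similar alternative holds for $r>m$, and it reduces the conjecture to projective spaces. We prove the conjecture, integrally and in all dimensions, for the volume forms of log Calabi-Yau pairs and for classes coming from mixed Tate varieties. Finally, we deduce it for all $(r,m)$ from the motivic $t$-structure conjecture, the Hodge conjecture and the expected description of Abel-Jacobi kernels.
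\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $X/\CC$ be a smooth projective variety of dimension $d$ with function field $K$, and let $r\ge m\ge0$. We write $C^{r,m}(K)$ for the cokernel of the cycle class map at the generic point,
\[
\cl_{r,m}:\CH^r(\Spec(K),m)\to\Gamma H^{2r-m}(K,\ZZ(r)),
\]
where $\Gamma$ stands for Hodge classes. If $r>m$ the group on the left is zero. If $r=m$ it is a Milnor $K$-group, and the map is
\[
d\log_m:\{f_1,\dots,f_m\}\mapsto d\log f_1\wedge\cdots\wedge d\log f_m .
\]
We call the elements of its image \emph{$d\log$ forms}. De Jeu and Lewis amended Beilinson's Hodge conjecture as follows.

\begin{conj}[{\cite[Conj.~1.2, 7.2]{dJL}}]\label{CO}
$C^{r,m}(K)=0$ for all $K$ and all $r\ge m\ge 0$.
\end{conj}

Their main theorem \cite[Thm.~1.1]{dJL} says that $C^{m,m}(K)$ is a $\QQ$-vector space. They also show that $H^n(K,\ZZ)$ is torsion-free, so the integral and rational forms of the conjecture agree.

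The case $m=0$, taken for all $r$, is the Hodge conjecture, and $r=m=1$ is classical. For $m=1$, Lewis \cite{Le} related the conjecture to the Bloch-Beilinson filtration. The group $C^{2,2}(K)$ is the kernel of the Abel-Jacobi map on the indecomposable part of $\CH^2(X,1)$ (\cite[Cor.~6.5]{dJL}, \cite{Ch}), and Chatzistamatiou \cite{Ch} showed that it vanishes if $\CH_0(X)\otimes\QQ=\QQ$. Arapura and Kumar \cite{AK} treated the classes with $r=m$ that come from semiabelian varieties or products of curves. For general $X$ and $m\ge3$, an Abel-Jacobi kernel is shown in \cite[\S\S6--7]{dJL} to inject into the cokernel, but the quotient is not determined there.

We take up three questions.

\smallskip
\noindent$\bullet$ \emph{Which group is the cokernel?} In Section~\ref{AJ} we define a group $A^m(X)$ and an Abel-Jacobi map
\[
AJ_m:A^m(X)\to J\big(H^m_{\nr}(X,\ZZ(m))\big)
\]
with values in the jacobian of unramified cohomology. For $m=1$ this is the classical map on ${\rm Pic}^0(X)$, and for $m=2$ it is the map just mentioned. The following sharpens \cite[Thm.~1.1]{dJL}, which is used in its proof.

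\begin{theorem}\label{T1}
Let $r\ge m\ge1$ and $d\ge1$.

{\rm(i)} With $Y$ running over the prime divisors of $X$, the residues give an exact sequence
\[
0\to C^{r,m}_{\nr}(X)\to C^{r,m}(K)\to\bigoplus_Y C^{r-1,m-1}(\CC(Y)).
\]
If $r=m$, then $C^{m,m}_{\nr}(X)=\ker(AJ_m)$, and $AJ_m$ is bijective on torsion subgroups. If $r>m$, then $C^{r,m}_{\nr}(X)$ is the countable group $\Gamma H^{2r-m}_{\nr}(X,\ZZ(r))$.

{\rm(ii)} If $C^{r-1,m-1}$ vanishes for all function fields of transcendence degree $d-1$, then $C^{r,m}(K)=C^{r,m}_{\nr}(X)$. Otherwise $C^{r,m}(\CC(X))$ has rank $2^{\aleph_0}$ for \emph{every} $X$ of dimension $d$.

{\rm(iii)} For any point $x$ of $X$, the cokernel of the integral cycle class map for the local ring at $x$ embeds into $C^{r,m}(K)$. If $r=m$, it is a $\QQ$-vector space.
\end{theorem}

Thus $d\log_m$ is surjective for all $m$ and $X$ if and only if $AJ_m$ is injective for all $m$ and $X$. Moreover, Conjecture~\ref{CO} follows once the cokernels for projective spaces are known to be countable. Its single instance $X=\PP^5$, $(r,m)=(3,1)$ is equivalent to the Hodge conjecture for all fourfolds. See Section~\ref{size}.

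\smallskip
\noindent$\bullet$ \emph{Which Hodge classes can be shown to be cycle classes?} By part~(ii), proving that $d\log_3$ is surjective for even one threefold would prove that $d\log_2$ is surjective for all surfaces. So we impose conditions on the locus where the class is ramified.

\begin{theorem}\label{T2}
Let $U$ be smooth, $r\ge m\ge0$ and $n=2r-m$. Every class in $\Gamma H^n(U,\ZZ(r))$ is an integral cycle class Zariski locally on $U$ in each of the following cases.

{\rm(i)} The rational motive of $U$ lies in the thick subcategory generated by the $M(Z)(j)$, with $Z$ smooth of dimension at most $1$ and $j\ge0$.

{\rm(ii)} $U=X\bs Y$ for a NCD $Y$ such that, for $0\le j\le\min(m,n-2)$ and each component $Z$ of $Y^{[j]}$, the group $\CH_0(Z)\otimes\QQ$ is supported in dimension less than $n-j$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\omega\ne0$ be a logarithmic $d$-form that has no zeros on some normal projective model of $K$. If its class lies in $\Gamma H^d(K,\ZZ(d))$, then $\omega$ is a $d\log$ form. More generally, a non-zero constant multiple of $\omega$ is a $d\log$ form if and only if the class of $\omega$ is not in $W_{2d-1}H^d(K,\CC)$.
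\end{theorem}

These $\omega$ are the volume forms of log Calabi-Yau pairs, and the last condition says that the pair has maximal boundary.

\smallskip
\noindent$\bullet$ \emph{Does Conjecture~\ref{CO} follow from the usual conjectures on motives?} This is not a formality, because the corresponding statement for open varieties is false \cite[Thm.~5.1]{dJL}. We show that it does.

\begin{theorem}\label{T4}
Assume the Hodge conjecture and the existence of the motivic $t$-structure over $\CC$. Let $r\ge m\ge0$. Suppose that, for $0\le j<m$ and all smooth projective $Z$, the kernel of the Abel-Jacobi map on $\CH^{r-j}_{\hom}(Z,m-j-1)\otimes\QQ$ is the second step of the Bloch-Beilinson filtration. Then $C^{r,m}(K)=0$ for all $K$.
\end{theorem}

This extends to all $m$ one direction of the result of \cite{Le}, with the $t$-structure in place of the filtration on Chow groups. It is a partial converse to \cite[Cor.~6.9]{dJL}.

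Theorems~\ref{T1}--\ref{T3} are unconditional. We do not settle Conjecture~\ref{CO}, even for $r=m=2$. Nor can we show unconditionally that $C^{r,m}(K)$ is divisible when $r>m$.

\section{Notation}\label{not}

(i) Varieties are irreducible and quasi-projective over $\CC$, and a function field is a finitely generated extension of $\CC$. Except in Section~\ref{CY}, $X$ is smooth and projective of dimension $d$. We put $K=\CC(X)$.

\smallskip
(ii) NCD means a normal crossing divisor with smooth components. For a NCD $Y\subset X$, $Y^{[j]}$ is the disjoint union of the $j$-fold intersections of its components, and $Y^{[0]}=X$.

\smallskip
(iii) For $U$ smooth, $\Gamma H^n(U,\ZZ(r))$ consists of the classes whose image in $H^n(U,\QQ(r))$ lies in $\Hom_{\MHS}(\QQ(0),H^n(U,\QQ(r)))$. For a function field or a local ring, cohomology, its filtrations $W$ and $F$, and $\Gamma$ are direct limits over open sets. Since affine open sets are cofinal, $H^n(K,\ZZ)=0$ for $n>d$.

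\smallskip
(iv) A rational form is \emph{logarithmic} if it has at most logarithmic poles along a NCD on some smooth projective model. By \cite[\S3.2]{De}, taking classes identifies the logarithmic $m$-forms with $F^mH^m(K,\CC)$, compatibly with residues. The weights of $H^m$ lie in $[m,2m]$, and a class in $H^m(K,\ZZ(m))$ lies in $\Gamma$ exactly when it lies in $F^m$.

\smallskip
(v) $I^m(K)\subset H^m(K,\ZZ(m))$ is the image of $d\log_m$, with $I^0(K)=\ZZ$.

\smallskip
(vi) $H^n_{\nr}(X,\ZZ(r))\subset H^n(K,\ZZ(r))$ is the common kernel of the residues along the prime divisors of $X$.

\smallskip
(vii) $M(U)$ is Voevodsky's motive of $U$, so that $\CH^r(U,m)=\Hom(M(U),\ZZ(r)[2r-m])$ \cite{MVW}. Cycle class maps are those given by the Betti and Hodge realizations (\cite{Lec}, \cite{Hu}). In particular they commute with finite correspondences, which act on cohomology by morphisms of mixed Hodge structures.

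\section{The cokernel as a sheaf}\label{sheaf}

We need two results from \cite{dJL}. The first is that $C^{1,1}(K)=0$ \cite[Ex.~6.3]{dJL}. The second is a consequence of the Bloch-Kato conjecture; for its first assertion see also \cite{CTV}.

\begin{theorem}[{\cite[Thm.~7.7]{dJL}}]\label{BK}
The groups $H^n(K,\ZZ)$ are torsion-free. The groups $C^{m,m}(K)$ and $H^m(K,\ZZ(m))/\Gamma H^m(K,\ZZ(m))$ are uniquely divisible, and hence so is $H^m(K,\ZZ(m))/I^m(K)$.
\end{theorem}

Rovinsky \cite{Rv} applies Voevodsky's theory of sheaves with transfers to the image of $d\log_m$. We apply it to the cokernels. For integers $r\ge m$, let $\C^{r,m}$ and $\B^m$ be the Zariski sheaves on smooth varieties associated to
\begin{align*}
U&\mapsto\coker\big(\CH^r(U,m)\to\Gamma H^{2r-m}(U,\ZZ(r))\big),\\
U&\mapsto\coker\big(\CH^m(U,m)\to H^m(U,\ZZ(m))\big),
\end{align*}
where higher Chow groups with $m<0$ are zero. Their generic stalks are $C^{r,m}(K)$ and $\B^m(K)=H^m(K,\ZZ(m))/I^m(K)$.

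Let $\F^m$, for $m\in\ZZ$, denote either $\B^m$, or $\C^{c+m,m}$ for a fixed $c\ge0$. The presheaves above are homotopy invariant and have transfers. Hence $\F^m$ is a homotopy invariant Nisnevich sheaf with transfers \cite[Lecture~22]{MVW}. By the K\"unneth formula, the value of the $m$-th presheaf on $U\times{\mathbb G}_m$ is the direct sum of the values of the $m$-th and $(m-1)$-st presheaves on $U$. So the contraction of $\F^m$ is $\F^{m-1}$ \cite[Lecture~23]{MVW}.

By \cite[Thm.~24.11]{MVW}, $H^p(U,\F^m)$ is therefore the $p$-th cohomology of the Gersten complex
\begin{equation}\label{gersten}
\F^m(\CC(U))\to\bigoplus_{{\rm codim}\,Y=1}\F^{m-1}(\CC(Y))\to\bigoplus_{{\rm codim}\,Z=2}\F^{m-2}(\CC(Z))\to\cdots.
\end{equation}
For $Z$ smooth and $j\ge0$ we also have, by \cite[Lectures~14 and~24]{MVW},
\begin{equation}\label{hom}
\Hom\big(M(Z)(j)[j],\F^m[p]\big)=H^p(Z,\F^{m-j}).
\end{equation}

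By D\'eglise's theorem \cite{Dg}, the generic stalks of such a sequence of sheaves form a cycle module in the sense of Rost \cite{Ro}. Its residues come from Gysin triangles, so here they are induced, up to sign, by the residues in Betti cohomology. For a function field $L$ we thus have the exact sequence \cite[Prop.~2.2]{Ro}
\begin{equation}\label{line}
0\to\F^m(L)\to\F^m(L(t))\to\bigoplus_{x}\F^{m-1}(L(x))\to0,
\end{equation}
where $x$ runs over the closed points of $\A^1_L$. We shall also use two of Rost's axioms for a finite extension $L'/L$. The kernel of $\F^m(L)\to\F^m(L')$ is killed by $[L':L]$. And if an element of $\F^m(L)$ has zero residue at all divisorial valuations of $L$, then the same holds for its image in $\F^m(L')$.

\begin{prop}\label{basic}
{\rm(i)} On a smooth variety, the groups of sections and the stalks of $\F^m$ embed into the generic stalk and are torsion-free. Those of $\C^{m,m}$ and $\B^m$ are $\QQ$-vector spaces.

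{\rm(ii)} $\C^{r,m}=0$ if $m<0$ or $2r-m\le1$, and $\C^{r,m}$ vanishes on varieties of dimension less than $2r-m$. In particular every $\C^{r,m}$ vanishes on points and curves.

{\rm(iii)} $\B^m=0$ if $m\le0$, and $\B^m$ vanishes on varieties of dimension less than $m$.
\end{prop}

\begin{proof}
The generic stalks have the properties in (i) by Theorem~\ref{BK}, since $C^{r,m}(K)\subset H^{2r-m}(K,\ZZ(r))$ for $r>m$. By \eqref{gersten}, a group of sections is the kernel of a map between direct sums of generic stalks. This gives (i), and reduces (ii) and (iii) to generic stalks.

If $m<0$, the weights of $H^{2r-m}$ exceed $2r$, so $\Gamma H^{2r-m}(K,\ZZ(r))$ is torsion, hence zero. If $m\ge0$ and $2r-m\le1$, then $(r,m)$ is $(0,0)$ or $(1,1)$, and the cokernel vanishes. Clearly $\B^m=0$ for $m\le0$. The remaining assertions follow from Section~\ref{not}(iii).
\end{proof}

Part (i) proves Theorem~\ref{T1}(iii). We put $C^{r,m}_{\nr}(X)=H^0(X,\C^{r,m})$, so that the exact sequence in Theorem~\ref{T1}(i) is the start of \eqref{gersten}. It remains to identify this group.

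\section{The Abel-Jacobi map}\label{AJ}

Fix $m\ge1$, write $H=H^m_{\nr}(X,\ZZ(m))$, and let
\[
\partial:H^m(K,\ZZ(m))\to\bigoplus_YH^{m-1}(\CC(Y),\ZZ(m-1))
\]
be the total residue, with kernel $H$. It is a direct limit of morphisms of mixed Hodge structures (compare \cite{BV}). We put
\[
J(H)=H_\CC/(F^mH_\CC+H).
\]
Note that
\begin{equation}\label{noHodge}
H\cap F^mH_\CC=0 .
\end{equation}
Indeed, a class in this intersection is a logarithmic form without poles along the divisors of $X$. It is therefore holomorphic on $X$, and lies in $W_mH^m(K,\CC)$. Being a Hodge class of weight $2m>m$, it is zero.

\begin{defn}
Let $Z^m(X)$ be the group of elements of $\bigoplus_YI^{m-1}(\CC(Y))$ that lie in the image of $\partial$, and let
\[
A^m(X)=Z^m(X)/\partial I^m(K).
\]
For $z\in Z^m(X)$, choose $\alpha\in H^m(K,\ZZ(m))$ with $\partial\alpha=z$. Since $\partial$ is strict for the Hodge filtration, there is also a logarithmic $m$-form $\omega$ with $\partial\omega=z$. We set $AJ_m(z)=[\alpha-\omega]\in J(H)$.
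\end{defn}

The classes $\alpha$ and $\omega$ are unique up to $H$ and $F^mH_\CC$ respectively. If $z\in\partial I^m(K)$, we can take $\alpha=\omega$. So $AJ_m$ is well defined on $A^m(X)$.

\begin{ex}\label{EX}
For $m=1$, $Z^1(X)$ is the group of homologically trivial divisors, and $A^1(X)={\rm Pic}^0(X)$. For $m=2$, the Bloch-Ogus spectral sequence gives $H=H^2(X,\ZZ(2))/H^2_{\rm alg}(X,\ZZ(2))$. It also shows that $(d\log f_Y)_Y$ is in the image of $\partial$ exactly when $\sum(Y,f_Y)$ is a cycle whose class in $H^3(X,\ZZ(2))$ is zero. Hence
\[
A^2(X)=\CH^2_{\hom}(X,1)/\CH^2_{\rm dec}(X,1),
\]
and for $m=2$ part (i) of the next result is \cite[Cor.~6.5]{dJL}.
\end{ex}

\begin{prop}\label{kernel}
{\rm(i)} $\partial$ induces an isomorphism $C^{m,m}_{\nr}(X)\simeq\ker(AJ_m)$.

{\rm(ii)} $A^m(X)$ is divisible, and $AJ_m$ maps its torsion subgroup isomorphically onto $J(H)_{\rm tor}\simeq H\otimes\QQ/\ZZ$.
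\end{prop}

\begin{proof}
We have $AJ_m(z)=0$ if and only if $\alpha$ and $\omega$ can be chosen equal, that is, if and only if $z$ is the residue of a class in $\Gamma H^m(K,\ZZ(m))$. This class is unique by \eqref{noHodge}. So $\ker(AJ_m)$ is the group of Hodge classes all of whose residues are $d\log$ forms, modulo $I^m(K)$. This is (i).

The group $V=H^0(X,\B^m)$ consists of all classes in $H^m(K,\ZZ(m))$ whose residues are $d\log$ forms, modulo $I^m(K)$. By \eqref{noHodge}, the rule $\alpha\mapsto\alpha-\omega$ gives a commutative diagram with exact rows
\[
\begin{matrix}
0&\to&H&\to&V&\xrightarrow{\partial}&A^m(X)&\to&0\\
&&\|&&\downarrow&&\quad\downarrow{\scriptstyle AJ_m}\\
0&\to&H&\to&H_\CC/F^mH_\CC&\to&J(H)&\to&0.
\end{matrix}
\]
Both middle terms are $\QQ$-vector spaces, the upper one by Proposition~\ref{basic}(i). So $A^m(X)$ is divisible. The snake lemma for multiplication by $l\ne0$ identifies the $l$-torsion of both right-hand terms with $H/lH$, compatibly with $AJ_m$.
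\end{proof}

Part (ii) should be compared with the injectivity on torsion in \cite[Cor.~7.10]{dJL} and, for $m=2$, with Kahn's description of the torsion of the indecomposables \cite{Ka}.

For $r>m$ we have $C^{r,m}_{\nr}(X)=\Gamma H^{2r-m}_{\nr}(X,\ZZ(r))$ by definition. The following lemma therefore completes the proof of Theorem~\ref{T1}(i).

\begin{lemma}
$H^n_{\nr}(X,\ZZ)$ is countable.
\end{lemma}

\begin{proof}
By the Gysin sequence, an unramified class extends to $X\bs Z$ for some closed $Z$ of codimension at least $2$. Such $Z$ are the members of countably many algebraic families $\{Z_s\}_{s\in S}$ with $S$ irreducible. After stratifying, we may assume that the $X\bs Z_s$ form a topological fibre bundle over $S$ \cite[Cor.~5.1]{Ve}. It is enough to show that the image of $H^n(X\bs Z_s,\ZZ)$ in $H^n(K,\ZZ)$ does not depend on $s\in S$.

Any two points of $S$ lie on an irreducible curve $T\subset S$. The closure $W$ of $\bigcup_{t\in T}Z_t$ has dimension at most $d-1$. The restrictions $H^n(X\bs Z_t,\ZZ)\to H^n(X\bs W,\ZZ)$ form a morphism from a local system on $T$ to a constant one. Since $T$ is connected, their image is independent of $t$.
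\end{proof}

\section{The size of the cokernel}\label{size}

Every variety is birational to a hypersurface, so the residues on projective spaces see all function fields. Balkan and Schreieder \cite{BaS} use this idea over finite fields, to express the Tate, Beilinson and semisimplicity conjectures through a birational invariant of $\PP^n$. Over $\CC$ each function field occurs uncountably often, and the transfer lets us replace $\PP^d$ by any $X$.

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
The first assertion follows from (i). Now suppose that $C^{r-1,m-1}(L)\ne0$ for some $L$ of transcendence degree $d-1$. This group is torsion-free, so it has positive rank.

Write $L=L_0(\theta)$ with $L_0=\CC(t_1,\dots,t_{d-1})$. For $a\in\CC$, the minimal polynomial of $\theta+a$ over $L_0$ defines a closed point of $\A^1_{L_0}$ with residue field $L$. Each closed point arises from only finitely many $a$. By \eqref{line}, $C^{r,m}(L_0(t))$ surjects onto a direct sum of $2^{\aleph_0}$ copies of $C^{r-1,m-1}(L)$.

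Any $K$ of transcendence degree $d$ is a finite extension of a field isomorphic to $L_0(t)$. The map $C^{r,m}(L_0(t))\to C^{r,m}(K)$ has torsion kernel, so it is injective. Hence the rank of $C^{r,m}(K)$ is at least $2^{\aleph_0}$. It is no larger, because $X$ has $2^{\aleph_0}$ Zariski open sets, each with finitely generated cohomology.
\end{proof}

Iterating this, and using the injection $C^{r,m}(L)\to C^{r,m}(L(t))$ in \eqref{line}, we obtain:

\begin{cor}\label{prop}
If $C^{r,m}(L)\ne0$ for one function field $L$ of transcendence degree $e$, then $C^{r+k,m+k}(K)$ has rank $2^{\aleph_0}$ for all $k\ge1$ and all $K$ of transcendence degree at least $e+k$.
\end{cor}

\begin{cor}\label{equiv}
Fix $c\ge0$. The following are equivalent.

{\rm(i)} Conjecture~\ref{CO} holds whenever $r-m=c$.

{\rm(ii)} There are varieties $X_i$ of unbounded dimension, and an integer $m_0$, such that $C^{c+m,m}(\CC(X_i))$ is countable for all $i$ and all $m\ge m_0$.

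For $c=0$ these are also equivalent to the injectivity of $AJ_m$ for all $m\ge1$ and all $X$.
\end{cor}

\begin{proof}
Clearly (i) implies (ii), and Corollary~\ref{prop} gives the converse. The last assertion follows from Theorem~\ref{T1}(i) by induction on $m$.
\end{proof}

We have $M(\PP^d)=\bigoplus_{j=0}^d\ZZ(j)[2j]$. So \eqref{hom} and Proposition~\ref{basic}(ii) show that $H^p(\PP^d,\C^{r,m})=0$ for all $p$. In other words, the complex \eqref{gersten} for $\C^{r,m}$ on $\PP^d$ has no cohomology.

\begin{ex}
Take $r=m=3$. Since $\C^{1,1}=0$, we find
\[
C^{3,3}(\CC(\PP^d))\simeq\bigoplus_{Y\subset\PP^d}\ker\bigg[\frac{\CH^2_{\hom}(\widetilde Y,1)}{\CH^2_{\rm dec}(\widetilde Y,1)}\to J\bigg(\frac{H^2(\widetilde Y,\ZZ(2))}{H^2_{\rm alg}(\widetilde Y,\ZZ(2))}\bigg)\bigg],
\]
where $Y$ runs over the irreducible hypersurfaces and $\widetilde Y$ is a desingularization. So $d\log_3$ is surjective for $\CC(x,y,z)$ if and only if $d\log_2$ is surjective for all surfaces.
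\end{ex}

\begin{ex}
Take $(r,m)=(3,1)$ and $d=5$. For a smooth projective fourfold $Y$, $C^{2,0}(\CC(Y))=0$ means that every rational Hodge class of degree $4$ on $Y$ is supported on a divisor. By the semisimplicity of polarizable Hodge structures and the Lefschetz $(1,1)$ theorem, this is the Hodge conjecture for $Y$ in degree $4$, the only degree in question. By Theorem~\ref{T1}, the Hodge conjecture for all fourfolds is therefore equivalent to
\[
\Gamma H^5(\CC(\PP^5),\ZZ(3))=0.
\]
It is also equivalent to the countability of $\Gamma H^5(\CC(X),\ZZ(3))$ for any one fivefold $X$.
\end{ex}

\section{Some cases of surjectivity}\label{cases}

Put $n=2r-m$. A class in $\Gamma H^n(U,\ZZ(r))$ is locally a cycle class exactly when its image in $H^0(U,\C^{r,m})$ vanishes. By Proposition~\ref{basic}(i), this can be checked at the generic point and after tensoring with $\QQ$.

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
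The effective rational motives $M$ with $\Hom(M,\C^{r,m}\otimes\QQ[p])=0$ for all $p$ form a thick subcategory. By \eqref{hom} and Proposition~\ref{basic}(ii), it contains $M(Z)(j)$ when $\dim Z\le1$ and $j\ge0$. So it contains $M(U)$, and $H^0(U,\C^{r,m})\otimes\QQ=0$.
\end{proof}

Call $U$ \emph{mixed Tate} if its rational motive lies in the thick subcategory generated by the $\QQ(j)$ with $j\ge0$. Every $\B^m$ vanishes on a point. So the same argument gives $H^0(U,\B^m)=0$ for such $U$. With Section~\ref{not}(iv) we deduce:

\begin{cor}
If $U$ is mixed Tate, then every class in $H^m(U,\ZZ(m))$ is a $d\log$ form at the generic point. Every logarithmic form on $U$ is a $\CC$-linear combination of $d\log$ forms.
\end{cor}

This applies, for instance, to the canonical forms of Brown and Dupont \cite{BD} whenever the open variety involved is mixed Tate. We do not claim that the functions in the $d\log$ forms are units on $U$.

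For part (ii) we use the decomposition of the diagonal, as Bloch and Srinivas \cite{BS} do for $\CH^2(X,1)$.

\begin{lemma}\label{diag}
If $\CH_0(X)\otimes\QQ$ is supported on a closed subset $W$ of dimension less than $n$, then $C^{r,m}_{\nr}(X)=0$.
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the disjoint union of desingularizations of the components of $W$. By \cite{BS}, the class of the generic point in $\CH_0(X_K)\otimes\QQ$ comes from $\CH_0(\widetilde W_K)\otimes\QQ$. For $T$ smooth and projective we have $\CH_0(T_K)=\varinjlim_V\Hom(M(V),M(T))$, where $V$ runs over the dense open subsets of $X$. So for small $V$, the map $M(V)\to M(X)$ factors rationally through $M(\widetilde W)$.

The sheaf $\C^{r,m}$ vanishes on $\widetilde W$. Hence the injection $H^0(X,\C^{r,m})\to H^0(V,\C^{r,m})$ of torsion-free groups is zero after tensoring with $\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
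We use induction on $n$, allowing $m<0$. If $m<0$ or $n\le1$, then $\C^{r,m}=0$. Otherwise let $\alpha\in\Gamma H^n(U,\ZZ(r))$. Its residue along a component $Y_i$ of $Y$ lies in $\Gamma H^{n-1}(Y_i\bs Y_i',\ZZ(r-1))$, where $Y_i'$ is the NCD cut out by the other components. The pair $(Y_i,Y_i')$ satisfies the hypothesis for $(r-1,m-1)$. So this residue vanishes in $C^{r-1,m-1}(\CC(Y_i))$. The residues of $\alpha$ along all other divisors of $X$ are zero. Thus the image of $\alpha$ in $C^{r,m}(K)$ lies in $C^{r,m}_{\nr}(X)$, which is zero by Lemma~\ref{diag}.
\end{proof}

\begin{rem}
The hypothesis of (ii) holds for all $(r,m)$ if the components of the $Y^{[j]}$ of dimension at least $2$ are rationally connected. For a surface $Z$ with $n-j=2$, it amounts to $p_g(Z)=0$ if one grants Bloch's conjecture. A proof of that conjecture has been announced in \cite{OA}; we do not use it.
\end{rem}

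\section{Log Calabi-Yau forms}\label{CY}

Let $K$ have transcendence degree $d$. Call a logarithmic $d$-form $\omega\ne0$ a \emph{Calabi-Yau form} if $D=-{\rm div}(\omega)$ is effective on some normal projective model $X$ of $K$. The order of $\omega$ along a divisor over $X$ is the discrepancy of that divisor for $(X,D)$. So $(X,D)$ is log canonical, $D$ is reduced, and $K_X+D\sim0$. Call $\omega$ \emph{maximal} if its class is not in $W_{2d-1}H^d(K,\CC)$. A form with a non-zero $d$-fold iterated residue is maximal, since such a residue is a morphism to $\QQ(-d)$.

We use the following results of the minimal model program.

\smallskip
(a) If $\omega$ has a pole along a divisor $E$ over $X$, then the model can be chosen so that $(X,D)$ is dlt, with $D$ effective, and $E$ is a component of $D$ \cite[\S1.4]{Ko}.

\smallskip
\noindent For such a model:

\smallskip
(b) $E$ is normal, and $-{\rm div}(\Res_E\,\omega)$ is the different on $E$, which is effective \cite[\S\S4.1, 4.2]{Ko}.

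(c) $(X,D)$ has a log resolution whose exceptional divisors all have discrepancy greater than $-1$ \cite[Thm.~2.44]{KM}. The log canonical centres of $(X,D)$ are the components of the intersections of components of $D$, and $(X,D)$ has simple normal crossings at their generic points \cite[Thm.~4.16]{Ko}.

(d) Since $K_X+D\sim0$, the minimal log canonical centres all have the same dimension \cite[Thm.~4.40]{Ko}.

\begin{lemma}\label{res}
Let $\omega$ be a maximal Calabi-Yau form, with $d\ge1$. Then $X$ is uniruled. For every divisorial valuation $E$ of $K$, the form $\Res_E\,\omega$ is zero or a maximal Calabi-Yau form.
\end{lemma}

\begin{proof}
A holomorphic form on a smooth projective model has weight $d<2d$, so $\omega$ has a pole along some divisor over $X$. Let $E$ be any such divisor, and choose $(X,D)$ as in (a). A general complete intersection curve lies in the smooth locus of $X$, and $K_X=-D$ has negative degree on it. So $X$ is uniruled \cite{MM}. By (b), $\Res_E\,\omega$ is a Calabi-Yau form.

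Take a log resolution $\pi:\widetilde X\to X$ as in (c). The polar divisor of $\omega$ on $\widetilde X$ is the strict transform $\widetilde D$ of $D$. Since $\omega$ is maximal, $H^d(\widetilde X\bs\widetilde D)$ has a non-zero part of weight $2d$. So $d$ components of $\widetilde D$ meet in a point $p$. The zeros of $\omega$ lie on exceptional divisors, and by the normal crossing condition none of these passes through $p$. Hence $\omega$ has a pole along the divisor obtained by blowing up $p$, and the point $\pi(p)$ is a log canonical centre.

By (d), a minimal log canonical centre contained in $E$ is then a point as well. By (c), $d$ components of $D$ cross normally at this point, and $E$ is one of them. So $\Res_E\,\omega$ has a non-zero $(d-1)$-fold residue there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We first show, by induction on $d$, that a maximal Calabi-Yau form $\omega$ has image zero in
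\[
\B^d(K)\otimes\CC=H^d(K,\CC)/\CC\cdot I^d(K).
\]
For $d=0$ this group is zero. Let $d\ge1$. By Lemma~\ref{res} and induction, the image of $\omega$ has zero residue at every divisorial valuation. Since $X$ is uniruled, $K$ has a finite extension $L(t)$ with $L$ of transcendence degree $d-1$. The image of $\omega$ in $\B^d(L(t))\otimes\CC$ again has no residues. By \eqref{line} it comes from $\B^d(L)\otimes\CC$, which is zero by Proposition~\ref{basic}(iii). As $\B^d(K)\otimes\CC\to\B^d(L(t))\otimes\CC$ is injective, the claim follows.

Logarithmic forms are determined by their classes. So $\omega=\sum c_is_i$ as forms, with $0\ne s_i\in I^d(K)$, and we may take the $c_i\in\CC$ linearly independent over $\QQ$. Let $Y$ be a prime divisor of $X$ not contained in $D$. Then $\sum c_i\Res_Y(s_i)=0$. The $\Res_Y(s_i)$ lie in $H^{d-1}(\CC(Y),\QQ(d-1))$, so each of them is zero. Thus $s_i$ has at most simple poles, and only along $D$. The function $s_i/\omega$ then has no poles on the normal projective variety $X$, and is constant. So a non-zero multiple of $\omega$ is a $d\log$ form.

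Conversely, a non-zero class in $\Gamma H^d(K,\ZZ(d))$ does not lie in $W_{2d-1}$, and this applies in particular to $d\log$ forms. This proves the second assertion.

Finally, suppose that the class of $\omega$ lies in $\Gamma H^d(K,\ZZ(d))$. Then $\omega$ is maximal, so $\omega=cs$ with $s\in I^d(K)$, and necessarily $c\in\QQ$. Since $C^{d,d}(K)$ is torsion-free, $\omega\in I^d(K)$.
\end{proof}

\begin{ex}
Let $Y\subset\PP^d$ be any hypersurface of degree $d+1$. A non-zero class in $\Gamma H^d(\PP^d\bs Y,\ZZ(d))\otimes\QQ$ is represented by a form with at most simple poles along $Y$, and for degree reasons this form has no zeros. So every class in $\Gamma H^d(\PP^d\bs Y,\ZZ(d))$ is a $d\log$ form at the generic point, whatever the singularities of $Y$.
\end{ex}

\begin{rem}
If $(X,D)$ is crepant birational to a toric pair, then $\omega$ is visibly a multiple of a single $d\log x_1\wedge\cdots\wedge d\log x_d$. But there are pairs with maximal boundary and no toric model, already for $d=3$ \cite{Kal}.
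\end{rem}

\section{The conjecture and mixed motives}\label{motives}

In this section motives have rational coefficients. Let $R:\DM_{\rm gm}(\CC,\QQ)\to D^b(\MHS)$ be the Hodge realization, in its covariant form. By the \emph{motivic $t$-structure} we mean a bounded $t$-structure on $\DM_{\rm gm}(\CC,\QQ)$ for which $R$ is $t$-exact and conservative. Throughout this section we assume that it exists, and we assume the Hodge conjecture.

Let $\M$ be the heart, $H_i$ the homology functors, and $h_i(U)=H_i(M(U))$. The functor $R$ is exact and faithful on $\M$, and $R(h_i(U))=H_i(U,\QQ)$. Tate twists are $t$-exact. For $Z$ smooth and projective, the hard Lefschetz theorem gives \cite[\S1.4]{Be2}
\begin{equation}\label{split}
M(Z)\simeq\bigoplus_ih_i(Z)[i].
\end{equation}

Put $n=2r-m$. The $\nu$-th step of the Bloch-Beilinson filtration on
\[
\CH^r(Z,m-1)\otimes\QQ=\Hom(M(Z),\QQ(r)[n+1])
\]
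is the sum of the $\Hom(h_i(Z)[i],\QQ(r)[n+1])$ with $i\le n+1-\nu$. The first step consists of the homologically trivial classes. On its quotient by the second step, the Abel-Jacobi map is
\begin{equation}\label{ext}
R:\Ext^1_\M(h_n(Z),\QQ(r))\to\Ext^1_{\MHS}(H_n(Z,\QQ),\QQ(r)).
\end{equation}
So the last hypothesis of Theorem~\ref{T4} says that \eqref{ext} is injective with $(n-j,r-j)$ in place of $(n,r)$, for $0\le j<m$. For $j\ge m$ this injectivity is automatic, since the source is a summand of $\CH^{r-j}(Z,m-j-1)\otimes\QQ=0$.

A morphism $h_n(U)\to\QQ(r)$ need not come from a morphism $M(U)\to\QQ(r)[n]$, because $M(U)$ need not split as in \eqref{split}. We show that the obstruction disappears when $U$ is shrunk. The vanishing in the next lemma is in the spirit of Beilinson's study of motives at the generic point \cite{Be1}.

\begin{lemma}\label{pieces}
Let $U$ be a smooth quasi-projective scheme and $N$ a subobject of $h_k(U)$.

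{\rm(i)} $N$ has a finite filtration whose graded pieces are direct summands of objects $h_{k-j}(Z)(j)$, with $Z$ smooth projective and $j\ge0$.

{\rm(ii)} If $V$ runs over the dense open subsets of any smooth variety, then $\varinjlim_V\Hom(M(V),N[k+1])=0$.
\end{lemma}

\begin{proof}
(i) Compactify $U$ by a NCD $Y$. By the Gysin triangles, $M(U)$ is an iterated extension of the $M(Z)(j)[j]$, with $Z$ a component of $Y^{[j]}$. So $N$ has a finite filtration by subquotients of the $h_{k-j}(Z)(j)$. It remains to see that every subobject $N'$ of $h_i(Z)$ is a direct summand.

As $H_i(Z,\QQ)$ is polarizable, it has a Hodge projector with image $R(N')$. By the Hodge conjecture this projector is induced by an endomorphism of $M(Z)$, hence by an endomorphism $\epsilon$ of $h_i(Z)$. Since $R$ is exact and faithful, $\epsilon$ is a projector with image $N'$.

(ii) By (i) we may assume that $N$ is a summand of $h_{k-j}(Z)(j)$. By \eqref{split}, $N[k+1]$ is then a summand of $M(Z)(j)[j+1]$. Let $e=\dim Z$, and let $L$ be the function field of the $V$. Duality gives
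\[
\varinjlim_V\Hom\big(M(V),M(Z)(j)[j+1]\big)=\CH^{e+j}(Z_L,j-1)\otimes\QQ.
\]
This is zero for $j=0$. It is also zero for $j\ge1$, because $Z_L\times\Delta^{j-1}$ has dimension $e+j-1$ over $L$.
\end{proof}

\begin{prop}\label{generic}
Let $U$ be smooth and affine, and let $1\le n\le\dim U$. There are a dense open $V\subset U$ and a morphism $\phi:M(V)\to h_n(U)[n]$ such that $H_n(\phi)$ is the natural map $h_n(V)\to h_n(U)$.
\end{prop}

\begin{proof}
Embed $U$ as a closed subvariety of an affine space, and let $U'$ be a general linear section of dimension $n-1$. By the Lefschetz theorem for quasi-projective varieties \cite[Part~II, \S1.2]{GM}, $H_i(U,U';\QQ)=0$ for $i<n$. Let $P$ be a cone of $M(U')\to M(U)$. Then $H_i(P)=0$ for $i<n$, so there is a truncation morphism $P\to H_n(P)[n]$. Let
\[
\psi:M(U)\to P\to H_n(P)[n]
\]
be the composition.

As $U'$ is affine of dimension $n-1$, we have $h_n(U')=0$. This gives an exact sequence
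\[
0\to h_n(U)\xrightarrow{\iota}H_n(P)\to N\to0,
\]
with $\iota=H_n(\psi)$ and $N\subset h_{n-1}(U')$. By Lemma~\ref{pieces}(ii), the composition of $\psi$ with $H_n(P)[n]\to N[n]$ vanishes on $M(V)$ for some dense open $V\subset U$. So the restriction of $\psi$ to $M(V)$ is $\iota[n]\circ\phi$ for some $\phi:M(V)\to h_n(U)[n]$. Since $\iota$ is a monomorphism, $H_n(\phi)$ is the natural map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Call $A\in\M$ \emph{good} if $R$ is bijective on $\Hom(A,\QQ(r))$ and injective on $\Ext^1(A,\QQ(r))$. Summands of good objects are good. So are extensions of good objects, by the four lemma applied to the six-term sequences of $\Hom$ and $\Ext^1$.

For $Z$ smooth projective and $j\ge0$, the object $h_{n-j}(Z)(j)$ is good. Indeed, the condition on $\Hom$ follows from the Hodge conjecture and the faithfulness of $R$. The condition on $\Ext^1$ is the injectivity discussed after \eqref{ext}. By Lemma~\ref{pieces}(i), $h_n(U)$ is therefore good for every smooth $U$.

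Now take a rational Hodge class in $H^n(K,\QQ(r))$. We may assume that $1\le n\le d$, and that the class is given by a morphism of mixed Hodge structures $\alpha:H_n(U,\QQ)\to\QQ(r)$, with $U\subset X$ affine and open. As $h_n(U)$ is good, $\alpha=R(a)$ for some $a:h_n(U)\to\QQ(r)$. With $V$ and $\phi$ as in Proposition~\ref{generic}, the element
\[
a[n]\circ\phi\in\Hom(M(V),\QQ(r)[n])=\CH^r(V,m)\otimes\QQ
\]
has cycle class $\alpha|_V$. Hence $C^{r,m}(K)\otimes\QQ=0$. Since $C^{r,m}(K)$ is torsion-free, it is zero.
\end{proof}

\begin{thebibliography}{MVW}

\bibitem[AK]{AK} D. Arapura and M. Kumar, \emph{Beilinson-Hodge cycles on semiabelian varieties}, Math. Res. Lett. 16 (2009); arXiv:0808.2990.

\bibitem[BaS]{BaS} S. Balkan and S. Schreieder, \emph{Cycle conjectures and birational invariants over finite fields}, arXiv:2406.14438.

\bibitem[BV]{BV} L. Barbieri-Viale, \emph{On algebraic $1$-motives related to Hodge cycles}, arXiv:math/0103179.

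\bibitem[Be1]{Be1} A. Beilinson, \emph{Remarks on $n$-motives and correspondences at the generic point}, in: Motives, polylogarithms and Hodge theory, Part I, International Press, 2002.

\bibitem[Be2]{Be2} A. Beilinson, \emph{Remarks on Grothendieck's standard conjectures}, in: Regulators, Contemp. Math. 571 (2012); arXiv:1006.1116.

\bibitem[BS]{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[BD]{BD} F. Brown and C. Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.

\bibitem[Ch]{Ch} A. Chatzistamatiou, \emph{On the Beilinson-Hodge conjecture for $H^2$ and rational varieties}, arXiv:1104.4976.

\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene and C. Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

\bibitem[Dg]{Dg} F. D\'eglise, \emph{Modules homotopiques}, Amer. J. Math. 133 (2011).

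\bibitem[dJL]{dJL} R. de Jeu and J. D. Lewis, \emph{Beilinson's Hodge conjecture for smooth varieties}, J. K-Theory 11 (2013). Numbering as in arXiv:1104.4364 (April 2011).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Hu]{Hu} A. Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. 9 (2000); corrigendum, ibid. 13 (2004).

\bibitem[Ka]{Ka} B. Kahn, \emph{The Brauer group and indecomposable $(2,1)$-cycles}, Compos. Math. 152 (2016).

\bibitem[Kal]{Kal} A.-S. Kaloghiros, \emph{Some examples of Calabi-Yau pairs with maximal intersection and no toric model}, in: Birational geometry and moduli spaces, Springer, 2020.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

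\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lec]{Lec} F. Lecomte, \emph{R\'ealisation de Betti des motifs de Voevodsky}, C. R. Math. Acad. Sci. Paris 346 (2008).

\bibitem[Le]{Le} J. D. Lewis, \emph{Abel-Jacobi equivalence and a variant of the Beilinson-Hodge conjecture}, J. Math. Sci. Univ. Tokyo 17 (2010), 179--199.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monographs 2, 2006.

\bibitem[MM]{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. 124 (1986).

\bibitem[OA]{OA} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, September 2026, github.com/openai/math.

\bibitem[Ro]{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996).

\bibitem[Rv]{Rv} M. Rovinsky, \emph{Gersten resolutions for logarithmic forms}, arXiv:2611.11933.

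\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini-Sard}, Invent. Math. 36 (1976).

\end{thebibliography}

\end{document}
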